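\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\mathsf a}
\newcommand{\kb}{\mathsf b}
\newcommand{\const}{\operatorname{const}}
\newcommand{\sh}{\mathbin{\#}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The free It\^o formula with fewer than two derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peller extended Koplienko's trace formula to the Besov class $B^2_{\infty1}$, and the same class is known to be admissible in the It\^o formula of free probability. We show that the free It\^o formula holds in $B^{3/2}_{\infty1}$, with no regularity or ellipticity of the coefficients, and that the exponent $3/2$ is sharp. For $2<p<\infty$ we find the exact class: a function takes all free It\^o processes to $L^p$-semimartingales if and only if it is locally H\"older of order $2-1/p$. We also prove a Tanaka formula with an operator-valued local time. For martingales its trace is Koplienko's spectral shift function.
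\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A$ and $K$ be self-adjoint operators, $K$ being Hilbert--Schmidt. Koplienko \cite{Ko} discovered that there is a function $\eta\in L^1(\R)$ for which
\begin{equation}\label{kop}
\operatorname{trace}\Big(f(A+K)-f(A)-\frac d{ds}f(A+sK)\Big|_{s=0}\Big)=\int_\R f''\eta\,dx
\end{equation}
for nice functions $f$. Peller \cite{Pe} proved that the remainder on the left is of trace class, and \eqref{kop} holds, for every $f\in B^2_{\infty1}$. He conjectured that $C^2$ is not enough, which was confirmed in \cite{CLPST}. For formulae of higher order and for von Neumann algebras, see \cite{PSS} and \cite{CCGP}.

When such remainders are added up along an operator-valued martingale, they produce the correction term of It\^o's formula. The basic noncommutative example is a free It\^o process
$$
dX_t=\sum_ja_j(t)\,dS_t\,b_j(t)+v_t\,dt,
$$
where $S$ is free Brownian motion and the coefficients are adapted. Biane and Speicher \cite{BS} proved the formula
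\begin{equation}\label{ito}
f(X_t)=f(X_0)+\int_0^tf^{[1]}\sh dX+\int_0^t\Delta_sf\,ds
\end{equation}
when $f''$ is the Fourier transform of a finite measure. Here $f^{[k]}$ is the divided difference of order $k$, and $\Delta_sf$ is a triple operator integral with symbol $f^{[2]}$. Nikitopoulos \cite{Ni} extended \eqref{ito} to a subclass of $C^2$ which, thanks to Peller's estimates, contains $B^2_{\infty1}$. More general martingales are treated in \cite{JKN}.

All these results require two derivatives, and the classical theory gives no reason to expect less. Indeed, a function of ordinary Brownian motion is a semimartingale only if it is a difference of convex functions \cite{CJPS}. Thus no H\"older class of order less than $2$ is admissible there.

The purpose of this paper is to show that the free theory has a different threshold, and to find it. In \S3 we prove \eqref{ito} for $f\in B^{3/2}_{\infty1}$, with a correction term in $L^2$. In \S4 we prove that for $2<p<\infty$,
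$$
f(X)\text{ is an $L^p$-semimartingale for all }X\quad\Longleftrightarrow\quad f\in\Lambda_{2-1/p}\text{ locally}.
$$
For $p=2$ the condition on the right is still necessary. In \S5 we construct the local time and show that below the exponent $3/2$ even the trace of $f(X_t)$ can have unbounded variation. In \S6 we give an estimate for $N\times N$ matrix diffusions that is uniform in $N$.

Constant free noise is known to give the spectral distribution a density, see \cite{BS2}. Our coefficients are allowed to degenerate, and the distribution can have atoms at all times. What replaces the density is an estimate obtained by differentiating the mean distance between two independent points of the spectrum. This use of a two-particle functional is borrowed from the interaction Morawetz inequalities for dispersive equations, see \cite{PV}. The logarithmic energy plays a related part in \cite{BS2}.

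The definitions and the known facts that we use are collected in \S2.

\section{\bf Preliminaries}

Throughout, $\M$ is a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\M,\tau)$, and $\|\cdot\|$ for the operator norm. We shall use Jensen's trace inequality \cite{BK}:
\begin{equation}\label{jen}
\tau\big((C^*AC)^p\big)\le\tau(C^*A^pC),\qquad A\ge0,\quad\|C\|\le1,\quad p\ge1.
\end{equation}

\medskip
{\bf Double operator integrals.} Let $X=X^*\in\M$ have spectral measure $E$. Left and right multiplication by $X$ are commuting self-adjoint operators on $L^2$. Their joint functional calculus defines
$$
\D_\psi^X(Z)=\iint\psi(x,z)\,dE(x)\,Z\,dE(z)
$$
for bounded Borel functions $\psi$, and $\|\D^X_\psi(Z)\|_2\le\sup|\psi|\cdot\|Z\|_2$.

\medskip
{\bf Free It\^o processes.} Let $\{S_t\}_{t\ge0}$ be a free Brownian motion for a filtration $\{\M_t\}$ of $\M$. Thus $S_t-S_s\in\M_t$ is semicircular, has variance $t-s$ and norm $2\sqrt{t-s}$, and is free from $\M_s$. Put $\N=\M\,\overline\otimes\,\M^{\rm op}$ and
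$$
(a\otimes b)\sh Z=aZb,\qquad(a\otimes b)^\dagger=b^*\otimes a^*.
$$
A simple biprocess is a step function $t\mapsto U_t$ with $U_t$ in the algebraic tensor product $\M_t\otimes\M_t^{\rm op}$. Its stochastic integral satisfies
$$
\Big\|\int U\sh dS\Big\|_2^2=\int\|U_t\|_2^2\,dt,\qquad
\Big\|\int U\sh dS\Big\|^2\le8\int\|U_t\|^2\,dt,
$$
see \cite[\S3]{BS}. The integral extends by continuity in either norm, and it is a martingale. By a {\it free It\^o process} on a finite interval $[0,T]$ we mean
$$
X_t=X_0+\int_0^tU_s\sh dS_s+\int_0^tv_s\,ds.
$$
Here $X_0=X_0^*\in\M_0$, $U=U^\dagger$ is a limit of simple biprocesses in $L^2([0,T];\N)$, and $v=v^*$ is an adapted element of $L^1([0,T];\M)$. Such a process is continuous in norm. We fix $R>\max_t\|X_t\|$ and put
$$
\ka=\int_0^T\|U_t\|^2dt,\qquad\kb=\|X_T-X_0\|_1+\int_0^T\|v_t\|_1\,dt.
$$
An {\it $L^p$-semimartingale} is the sum of a martingale and a function of bounded variation in the norm of $L^p$.

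Let $E_t$ be the spectral measure of $X_t$. We set
$$
\nu_t=\tau\circ E_t,\qquad\Gamma_t(c)=({\rm id}\otimes\tau)\big((1\otimes c)U_tU_t^*\big).
$$
If $U_t=\sum a_i\otimes b_i$, then $\Gamma_t(c)=\sum a_i\tau(b_icb_j^*)a_j^*$. Since also $U_t=\sum b_i^*\otimes a_i^*$, we have $\tau(c'\Gamma_t(c))=\tau(c\,\Gamma_t(c'))$, and this identity passes to limits. Moreover, $0\le\Gamma_t(c)\le\|U_t\|^2\tau(c)$ for $c\ge0$. By the Radon--Nikodym theorem for measures with values in the Hilbert space $L^2$,
$$
\Gamma_t(E_t(B))=\int_BG_t(y)\,d\nu_t(y),\qquad0\le G_t(y)\le\|U_t\|^2.
$$
The formula $\mu_t(A\times B)=\tau\big(E_t(A)\Gamma_t(E_t(B))\big)$ defines a symmetric positive measure on $\R^2$, and
\begin{equation}\label{dom}
\mu_t\le\|U_t\|^2\,\nu_t\otimes\nu_t.
\end{equation}

For bounded Borel functions of two and of three variables we put
\begin{align*}
\int_0^t\psi\sh dX&=\int_0^t\big(\psi(X_s\otimes1,1\otimes X_s)U_s\big)\sh dS_s+\int_0^t\D_\psi^{X_s}(v_s)\,ds,\\
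\T_t(\psi)&=\int\D^{X_t}_{\psi(\cdot,y,\cdot)}\big(G_t(y)\big)\,d\nu_t(y).
\end{align*}
Both expressions belong to $L^2$, and they converge in $L^2$ when the symbols converge pointwise and boundedly. Also $\|\T_t(\psi)\|_2\le\|U_t\|^2\sup|\psi|$. The required measurability in $y$ and $t$ is clear for polynomial symbols and follows in general from the monotone class theorem.

For polynomials $f$, formula \eqref{ito} holds with $\Delta_tf=\T_t(f^{[2]})$. This is the free It\^o rule $dX\,c\,dX=\Gamma_t(c)\,dt$, see \cite[\S4]{BS} and \cite{Ni}; it suffices to know it for simple coefficients, as both sides are continuous in $U$ and $v$. Polynomial approximation in $C^2[-R,R]$ gives the same formula in $L^2$ for all $f\in C^2$. Next,
$$
\tau(\T_t(\psi))=\iint\psi(x,y,x)\,d\mu_t,\qquad f^{[2]}(x,y,x)+f^{[2]}(y,x,y)=(f')^{[1]}(x,y).
$$
Hence, for $f\in C^2$ and almost all $t$,
\begin{equation}\label{tr}
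\frac d{dt}\tau(f(X_t))=\tau(f'(X_t)v_t)+\frac12\iint(f')^{[1]}\,d\mu_t.
\end{equation}

\medskip
{\bf Besov classes.} For $f\in C^1(\R)$ let $\omega$ be the modulus of continuity of $f'$. We use the seminorms
$$
\|f\|_{\Lambda_s}=\sup_{r>0}\frac{\omega(r)}{r^{s-1}},\qquad
\|f\|_{B^s_{\infty1}}=\int_0^\infty\frac{\omega(r)}{r^s}\,dr,\qquad1<s<2.
$$
A function belongs to one of these classes {\it locally} if its products with smooth compactly supported functions belong to the class. By Zygmund's theorem, a continuous $f$ belongs locally to $\Lambda_s=B^s_{\infty\infty}$ if and only if
\begin{equation}\label{zyg}
h_c(r):=\tfrac12\big(f(c+r)+f(c-r)\big)-f(c)=O(r^s),\qquad r\to0,
\end{equation}
uniformly for $c$ in bounded sets; see \cite[Ch.~V]{St}.

Put $d(x,y,z)=\max\{|x-y|,|z-y|\}$. The function $f^{[2]}$ is defined wherever $d>0$. If $x_1\le x_2\le x_3$ are the three points in increasing order, then
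\begin{equation}\label{dd}
|f^{[2]}|=\frac{|f^{[1]}(x_2,x_3)-f^{[1]}(x_1,x_2)|}{x_3-x_1}\le\frac{\omega(2d)}d.
\end{equation}

\section{\bf The case of $L^2$}

For a function that is not twice differentiable we define the correction term by
\begin{equation}\label{pv}
\Delta_tf=\lim_{\e\to0}\T_t\big(f^{[2]}\chi_{\{d>\e\}}\big).
\end{equation}

\begin{thm}\label{L2}
Let $X$ be a free It\^o process and let $f\in B^{3/2}_{\infty1}$. Then the limit \eqref{pv} exists in $L^1([0,T];L^2)$, formula \eqref{ito} holds, and
$$
\int_0^T\|\Delta_tf\|_2\,dt\le\const\sqrt{\ka\kb}\,\|f\|_{B^{3/2}_{\infty1}}
$$
with an absolute constant.
\end{thm}

Only the values of $f$ on $[-R,R]$ enter \eqref{ito}, so the formula also holds if $f\in B^{3/2}_{\infty1}$ locally.

The proof rests on two lemmas. Given $r>0$, let $J$ run over the intervals $[jr,(j+1)r)$, $j\in\mathbb Z$, and let $\tilde J$ be the union of $J$ and its two neighbours. Write $\nu[x,y]$ for the measure of the closed interval with endpoints $x$ and $y$, in either order. Put
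$$
q_t(r)=\sum_J\nu_t(J)\,\mu_t(\tilde J\times J),\qquad
\ell_t=\iint_{x\ne y}\frac{\nu_t[x,y]}{|x-y|}\,d\mu_t(x,y).
$$

\begin{lem}\label{two}
For every $r>0$,
$$
\int_0^Tq_t(r)\,dt\le12\,\kb r\qquad\text{and}\qquad\int_0^T\ell_t\,dt\le3\kb.
$$
\end{lem}

\begin{proof}
Define an even function $\phi$ by $\phi(0)=0$ and $\phi''(x)=(2r)^{-1}e^{-x^2/4r^2}$. Then $|\phi'|\le\sqrt\pi/2<1$. Consider
$$
F(t)=\iint\phi(x-y)\,d\nu_t(x)\,d\nu_t(y),\qquad g_t=\phi*\nu_t.
$$
We claim that
\begin{equation}\label{vir}
F(T)-F(0)=2\int_0^T\tau(g_t'(X_t)v_t)\,dt+\int_0^T\iint(g_t')^{[1]}\,d\mu_t\,dt.
\end{equation}
If $\phi$ is replaced with an even polynomial, $F$ becomes a sum of products of two moments of $\nu_t$, and \eqref{vir} follows from \eqref{tr} and the Leibniz rule. Approximation in $C^2[-2R,2R]$ proves the claim.

We have $|g_t'|\le1$. Differentiation along the segment from $X_0$ to $X_T$ therefore shows that $|\tau(g_t(X_T)-g_t(X_0))|\le\|X_T-X_0\|_1$. Since
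$F(T)-F(0)=\int(g_0+g_T)\,d(\nu_T-\nu_0)$, we obtain
\begin{equation}\label{key}
\int_0^T\iint(g_t')^{[1]}\,d\mu_t\,dt\le2\kb.
\end{equation}

The integrand at $(x,y)$ is the mean of the positive function $g_t''$ between $x$ and $y$. On $\tilde J$ we have $g_t''\ge\nu_t(J)/(6r)$, because $\phi''\ge1/(6r)$ on $[-2r,2r]$. The sets $\tilde J\times J$ are disjoint, and the first inequality follows.

As $r\to0$, $\phi'$ tends pointwise to $\frac{\sqrt\pi}2\operatorname{sign}$. So for $x\ne y$ the integrand in \eqref{key} has a limit which is at least $\frac{\sqrt\pi}2\nu_t[x,y]/|x-y|$. Fatou's lemma gives the second inequality.
\end{proof}

Put
$$
w_t(J)=\|U_t\|\big(\nu_t(\tilde J)\,\nu_t(J)\,\mu_t(\tilde J\times J)\big)^{1/2}.
$$
Since $\sum_J\nu_t(\tilde J)=3$, Lemma \ref{two} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{w}
\int_0^T\sum_Jw_t(J)\,dt\le\int_0^T\|U_t\|\sqrt{3q_t(r)}\,dt\le6\sqrt{\ka\kb r}.
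\end{equation}

\begin{lem}\label{loc}
Let $\psi$ be a bounded Borel function that vanishes on $\{d>r\}$, and let $\psi_J$ be the supremum of $|\psi|$ on $\R\times J\times\R$. Then
$$
\|\T_t(\psi)\|_2\le\|U_t\|\sqrt{3q_t(r)}\,\sup|\psi|,\qquad
\|\T_t(\psi)\|_1\le\sum_J\psi_Jw_t(J).
$$
\end{lem}

\begin{proof}
We omit the index $t$. Write $\T(\psi)=\sum_JY_J$, where $Y_J$ is the part of the integral with $y\in J$. Then $Y_J=E(\tilde J)Y_J$. Using $G^2\le\|U\|^2G$, we get
$$
\|Y_J\|_2^2\le\psi_J^2\,\nu(J)\int_J\|E(\tilde J)G(y)\|_2^2\,d\nu(y)
\le\psi_J^2\,\|U\|^2\nu(J)\,\mu(\tilde J\times J).
$$
The intervals $\tilde J$ split into three disjoint families, and within each family the $Y_J$ are orthogonal. So $\|\T(\psi)\|_2^2\le3\sum\|Y_J\|_2^2$. The second estimate follows from $\|Y_J\|_1\le\nu(\tilde J)^{1/2}\|Y_J\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
By \eqref{w} and Lemma \ref{loc},
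\begin{equation}\label{sc}
\int_0^T\|\T_t(\psi)\|_2\,dt\le6\sqrt{\ka\kb r}\,\sup|\psi|\qquad\text{if }\psi=0\text{ on }\{d>r\}.
\end{equation}
In particular, for functions of class $C^2$ definition \eqref{pv} gives $\T_t(f^{[2]})$, as in \S2.

Let $r$ run over the integer powers of $2$ and put $\psi_r=f^{[2]}\chi_{\{r/2<d\le r\}}$. By \eqref{dd}, $|\psi_r|\le4\omega(r)/r$, whence
\begin{equation}\label{ser}
\int_0^T\|\T_t(\psi_r)\|_2\,dt\le24\sqrt{\ka\kb}\;\omega(r)\,r^{-1/2}.
\end{equation}
The same bound holds for $\psi_r\chi_{\{d>\e\}}$. Since $\sum_r\omega(r)r^{-1/2}\le\const\|f\|_{B^{3/2}_{\infty1}}$, the limit \eqref{pv} exists, equals $\sum_r\T_t(\psi_r)$, and satisfies the required estimate.

Let $f_n$ be the convolutions of $f$ with a smooth, positive, compactly supported approximate identity. Then $f_n\to f$ in $C^1[-R,R]$, and the modulus of continuity of $f_n'$ is at most $\omega$. Each term of the series for $\Delta f_n$ converges to the corresponding term for $\Delta f$, and \eqref{ser} is a summable majorant. Therefore $\Delta f_n\to\Delta f$ in $L^1([0,T];L^2)$, and we can pass to the limit in formula \eqref{ito} for $f_n$.
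\end{proof}

By \eqref{dom}, $\mu_t(\tilde J\times J)\le w_t(J)$. Hence \eqref{w} also gives
\begin{equation}\label{diag}
\int_0^T\mu_t\{|x-y|\le r\}\,dt\le6\sqrt{\ka\kb r}.
\end{equation}

\begin{cor}
For almost all $t$ at which $U_t$ is invertible in $\N$,
$$
\iint|x-y|^{-\beta}\,d\nu_t(x)\,d\nu_t(y)<\infty,\qquad0<\beta<1/2.
$$
In particular, at these times $X_t$ has no eigenvalues and has finite free entropy.
\end{cor}

\begin{proof}
By \eqref{diag}, $\int_0^T\iint|x-y|^{-\beta}d\mu_t\,dt<\infty$. If $U_t$ is invertible, then $\nu_t\otimes\nu_t\le\|U_t^{-1}\|^2\mu_t$.
\end{proof}

\section{\bf The case of $L^p$, $p>2$}

In this range the admissible functions can be described completely.

\begin{thm}\label{Lp}
Let $2<p<\infty$ and let $f$ be a continuous function on $\R$. The following are equivalent:

{\rm(i)} $f(X)$ is an $L^p$-semimartingale for every free It\^o process $X$;

{\rm(ii)} $f$ belongs locally to $\Lambda_{2-1/p}$.

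\noindent
For such $f$ formula \eqref{ito} holds, and
\begin{equation}\label{est}
\int_0^T\|\Delta_tf\|_p\,dt\le C_p\,\ka^{1-1/p}\,\kb^{1/p}\,\|f\|_{\Lambda_{2-1/p}}.
\end{equation}
The implication {\rm(i)}$\Rightarrow${\rm(ii)} is also true for $p=2$.
\end{thm}

We begin with a weighted estimate for the second divided difference.

\begin{lem}\label{schur}
Let $2<p<\infty$, $f\in C^2$, and $\|f\|_{\Lambda_{2-1/p}}\le1$. Put
$$
\Phi_y(x,z)=|x-y|^{1/2p}\,|z-y|^{1/2p}\,f^{[2]}(x,y,z).
$$
Then $\|\D^X_{\Phi_y}(Z)\|_p\le C_p\|Z\|_p$ for all $y\in\R$, $X=X^*\in\M$ and $Z\in L^p$.
\end{lem}

\begin{proof}
We may assume that $y=0$ and $f(0)=f'(0)=0$. Put $\alpha=1-1/p$ and $Q_k=E\{2^k\le|x|<2^{k+1}\}$, $k\in\mathbb Z$.

Take a smooth compactly supported function $\zeta$ equal to $1$ on $[-2,2]$, and let $f_k(x)=f(x)\zeta(2^{-k}x)$. The functions $2^{-k\alpha}f_k'(2^kx)$ have a common compact support and bounded H\"older norms of order $\alpha>1/2$. By Bernstein's theorem on absolute convergence of Fourier integrals, $f_k'(x)=\int e^{i\xi x}d\sigma_k(\xi)$ with $\|\sigma_k\|\le C_p2^{k\alpha}$. Thus
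\begin{equation}\label{ber}
\D^X_{f_k^{[1]}}(Z)=\int\!\!\int_0^1e^{i\theta\xi X}Ze^{i(1-\theta)\xi X}\,d\theta\,d\sigma_k(\xi),
\end{equation}
and this map has norm at most $C_p2^{k\alpha}$ on $L^p$.

If $2^k\le|x|<2^{k+1}$ and $0<|z|<2^{k+1}$, then
$$
f^{[2]}(x,0,z)=\frac1x\Big(f_k^{[1]}(x,z)-\frac{f(z)}z\Big),\qquad\Big|\frac{f(z)}z\Big|\le2^{(k+1)\alpha}.
$$
It follows that for $l\le k$,
$$
\|\D^X_{\Phi_0}(Q_kZQ_l)\|_p\le C_p2^{-|k-l|/2p}\|Q_kZQ_l\|_p.
$$
By symmetry this holds for all $k$ and $l$.

Fix $n=k-l$. The corresponding blocks have pairwise orthogonal left supports and pairwise orthogonal right supports, so the $p$th powers of their norms add up. Moreover, $\sum_kQ_kZQ_{k-n}$ is a Fourier coefficient of $\theta\mapsto V_\theta ZV_\theta^*$, where $V_\theta=\sum_ke^{ik\theta}Q_k$. Its norm is therefore at most $\|Z\|_p$. Thus these blocks contribute at most $C_p2^{-|n|/2p}\|Z\|_p$. Since $\Phi_0(x,z)=0$ for $xz=0$, it remains to sum over $n$.
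\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}, {\rm(ii)}$\Rightarrow${\rm(i)}]
A function satisfying (ii) belongs locally to $B^{3/2}_{\infty1}$, so \eqref{ito} holds by Theorem \ref{L2}. The term containing $v$ has bounded variation in $L^p$ by the representation \eqref{ber}. After multiplication of $f$ by a cutoff, (i) thus follows from \eqref{est}.

It suffices to prove \eqref{est} for $f\in C^2$. Indeed, for the functions $f_n$ in the proof of Theorem \ref{L2} we have $\|f_n\|_{\Lambda_s}\le\|f\|_{\Lambda_s}$, and the $L^p$ norm is lower semicontinuous on $L^2$. By Lemma \ref{two} and H\"older's inequality, it is enough to show that for almost all $t$,
\begin{equation}\label{pt}
\|\T_t(f^{[2]})\|_p\le C_p\|U_t\|^{2-2/p}\,\ell_t^{1/p}\,\|f\|_{\Lambda_{2-1/p}}.
\end{equation}
By \eqref{diag} we may assume that $\mu_t$ vanishes on the diagonal, i.e., $E_t(\{y\})G_t(y)=0$ for $\nu_t$-almost all $y$. We omit the index $t$ and assume, by homogeneity, that $\|U\|=1$ and $\|f\|_{\Lambda_{2-1/p}}=1$.

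For $\e>0$ and $j\ge0$ put
$$
A_j=\big\{(x,y):\ |x-y|>\e,\ \ 2^{-j-1}<\nu[x,y]\le2^{-j}\big\},
$$
$$
P_j^y=\chi_{A_j}(X,y),\qquad D_j^y=|X-y|^{-1/2p}P_j^y,
$$
and
\begin{align*}
Y_{jk}&=\int\D^X_{f^{[2]}(\cdot,y,\cdot)}\big(P_j^yG(y)P_k^y\big)\,d\nu(y)\\
&=\int P_j^y\,\D^X_{\Phi_y}\big(D_j^yG(y)D_k^y\big)\,P_k^y\,d\nu(y).
\end{align*}
The set $\{x:\nu[x,y]=0\}$ is $\nu$-null. Hence $\sum_{j\le n}P_j^y$ increases to $1-E(\{y\})$ as $n\to\infty$ and $\e\to0$. Consequently, $\sum_{j,k\le n}Y_{jk}\to\T(f^{[2]})$ in $L^2$.

By \eqref{jen} with $C=G(y)^{1/2}$,
\begin{equation}\label{one}
\int\|D_j^yG(y)^{1/2}\|_{2p}^{2p}\,d\nu(y)\le\iint_{A_j}\frac{d\mu(x,y)}{|x-y|}\le2^{j+1}\ell.
\end{equation}
Let $p'$ be the conjugate exponent and let $Z\in\M$, $\|Z\|_{p'}=1$. Write $Z=Z_1^*Z_2$ with $\|Z_1\|_{2p'}=\|Z_2\|_{2p'}=1$. For each $x$ we have $\nu\{y:\nu[x,y]\le m\}\le2m$, and so $\int P_j^y\,d\nu(y)\le2^{1-j}$. By \eqref{jen} with $C=P_j^y$,
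\begin{equation}\label{oth}
\int\|Z_iP_j^y\|_{2p'}^{2p'}\,d\nu(y)\le\int\tau\big(P_j^y|Z_i|^{2p'}\big)\,d\nu(y)\le2^{1-j}.
\end{equation}
Lemma \ref{schur} shows that $|\tau(ZY_{jk})|$ does not exceed
$$
C_p\int\|Z_1P_k^y\|_{2p'}\|Z_2P_j^y\|_{2p'}\|D_j^yG(y)^{1/2}\|_{2p}\|D_k^yG(y)^{1/2}\|_{2p}\,d\nu(y).
$$
Applying H\"older's inequality, \eqref{one} and \eqref{oth}, we obtain
$$
\|Y_{jk}\|_p\le C_p\,\ell^{1/p}\,2^{-(j+k)(1/2-1/p)}.
$$
This bound does not depend on $\e$, and it is summable because $p>2$. This proves \eqref{pt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}, {\rm(i)}$\Rightarrow${\rm(ii)}]
Let $2\le p<\infty$. All processes constructed below satisfy $\|U_t\|\le1$ and $\|v_t\|\le1$. Let $V$ denote the bounded variation part of $f(X)$. If $s<t$ and $P\in\M_s$ is a nonzero projection, then the martingale property and H\"older's inequality give
\begin{equation}\label{low}
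\|V_t-V_s\|_p\ge\tau(P)^{1/p-1}\,\big|\tau\big(P(f(X_t)-f(X_s))\big)\big|.
\end{equation}

{\it Step 1: $f$ is locally Lipschitz.} Otherwise there are a point $c$ and points $x_k\ne y_k$ within $2^{-k}$ of $c$ such that $|f(x_k)-f(y_k)|\ge4^k|x_k-y_k|$. For each $k$ in turn, let a point travel with unit speed $\lceil2^{-k}/|x_k-y_k|\rceil$ times between $x_k$ and $y_k$, and then move to $x_{k+1}$. The total time is finite. We obtain a scalar process with $U=0$ along which $f$ has unbounded variation. This contradicts \eqref{low} with $P=1$.

\smallskip
{\it Step 2: a process that detects a second difference.} Fix $c\in\R$ and $0<r\le1/16$. Suppose that the function $h_c$ of \eqref{zyg} satisfies
\begin{equation}\label{ap}
|h_c'(\rho)|\le L\rho^\gamma\quad\text{a.e. on }[0,1],\qquad\text{where }\gamma=0\text{ or }\gamma=1/2.
\end{equation}
We start at a positive time with $X=c$ and make $\lfloor1/(8r)\rfloor$ moves, each of duration $2r^2$.

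Consider a move that starts at time $s$. The algebra $\M_s$ contains a semicircular element and so has no minimal projections. Choose orthogonal projections $P,Q\in\M_s$ under the kernel projection of $X_s-c$, with $\tau(P)=r$ and $\tau(Q)=1/2$. During the move put $U=P\otimes Q+Q\otimes P$ and $v=0$. At the end $t$ of the move,
$$
X_t=X_s+Z+Z^*,\qquad Z=P(S_t-S_s)Q.
$$
The support of $Z+Z^*$ has trace at most $2r$ and is orthogonal to the support of $X_s-c$. So the kernel projection always has trace at least $3/4$, and $P$ and $Q$ can be chosen at each move. We also have $\|X-c\|\le3r$ throughout.

Conjugation by $P-Q$ changes the sign of $Z+Z^*$, and $(Z+Z^*)^2=ZZ^*+Z^*Z$. Therefore
$$
P\big(f(X_t)-f(X_s)\big)P=h_c(|Z^*|).
$$
By freeness,
$$
\tau(ZZ^*)=2r^2\tau(P)\tau(Q),\qquad\tau\big((ZZ^*)^2\big)=4r^4\tau(P)\tau(Q)\big(\tau(P)+\tau(Q)\big).
$$
Thus, with respect to the normalized trace of $P\M P$, the operator $ZZ^*$ has mean $r^2$ and variance $2r^5$. By \eqref{ap},
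$$
|h_c(\rho)-h_c(r)|\le L|\rho^{1+\gamma}-r^{1+\gamma}|\le Lr^{\gamma-1}|\rho^2-r^2|.
$$
Together with \eqref{low} this gives
$$
\|V_t-V_s\|_p\ge r^{1/p}\big(|h_c(r)|-\sqrt2Lr^{3/2+\gamma}\big).
$$

After the last move we return to $X=c$ in time $3r$ by a constant drift. The whole cycle lasts at most $4r$ and contains at least $1/(16r)$ moves. Suppose that
\begin{equation}\label{big}
3/2+\gamma\ge2-1/p\qquad\text{and}\qquad|h_c(r)|\ge Kr^{2-1/p},\quad K\ge3L.
\end{equation}
Then the variation of $V$ over the cycle is at least $Kr/32$.

\smallskip
{\it Step 3: conclusion.} Assume that \eqref{ap} holds uniformly for $c$ in bounded sets, that $3/2+\gamma\ge2-1/p$, and that \eqref{zyg} fails for $s=2-1/p$. Passing to a subsequence, we find $c_k$ and $r_k\le2^{-k-4}$ such that $|c_{k+1}-c_k|\le2^{-k}$ and \eqref{big} holds with $K_k\ge4^k$. For each $k$ we run $\lceil2^{-k}/r_k\rceil$ cycles with parameters $c_k$, $r_k$, and then move to $c_{k+1}$ by a scalar drift. The total time is finite, and the coefficients are bounded limits of step functions. So we obtain a free It\^o process. The variation of $V$ is at least $\sum_k2^{-k}K_k/32=\infty$, contrary to (i).

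Now (i) for any $p\ge2$ implies (i) for $p=2$. By Step 1 we may apply the above argument with $p=2$ and $\gamma=0$, and so $f\in\Lambda_{3/2}$ locally. This gives \eqref{ap} with $\gamma=1/2$. A second application, with the original $p$, proves (ii).
\end{proof}

\section{\bf The case of $L^1$}

By Theorem \ref{Lp}, the function $f_c(x)=(x-c)_+$ does not take all free It\^o processes to $L^2$-semimartingales. In $L^1$, however, there is an analogue of the classical Tanaka formula (for the latter see \cite[Ch.~VI]{RY}). For a difference of convex functions we define $f^{[1]}(x,x)$ to be the left derivative. We call
$$
L_t^c=f_c(X_t)-f_c(X_0)-\int_0^tf_c^{[1]}\sh dX
$$
the {\it local time} of $X$ at the level $c$. It vanishes for $|c|\ge R$.

\begin{thm}\label{tan}
Let $X$ be a free It\^o process.

{\rm(a)} If $f$ is a difference of convex functions and $m=f''$, then
$$
f(X_t)=f(X_0)+\int_0^tf^{[1]}\sh dX+\int_\R L_t^c\,dm(c).
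$$

{\rm(b)} If $v=0$, then $c\mapsto\tau(L_t^c)$ is the Koplienko spectral shift function of the pair $(X_0,X_t)$.

{\rm(c)} For all $c$ outside a set of Hausdorff dimension at most $1/2$, the limit \eqref{pv} for $f_c$ exists in $L^1([0,T];L^1)$, and $L_t^c=\int_0^t\Delta_sf_c\,ds$.
\end{thm}

\begin{proof}
On $(-R,R)$ the function $f$ is the sum of an affine function and $\int_{(-R,R)}f_c\,dm(c)$, and the left derivatives satisfy the corresponding identity. For $Z\in L^2$ the functional $\psi\mapsto\tau\big(Z\int_0^t\psi\sh dX\big)$ is continuous under bounded pointwise convergence, so it is given by a complex measure. Now (a) follows from Fubini's theorem.

If $v=0$, then both the stochastic integral and $f'(X_0)(X_t-X_0)$ have zero trace. For smooth $f$ the trace of (a) is therefore formula \eqref{kop} with $A=X_0$, $K=X_t-X_0$ and $\eta(c)=\tau(L_t^c)$. This proves (b).

To prove (c), let $r$ run over the powers of $2$ not exceeding $4R$, and put
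$$
W_r(c)=\frac1r\int_0^T\sum_{J:\,\operatorname{dist}(c,J)\le2r}w_t(J)\,dt,\qquad W=\sum_rW_r.
$$
Let $\lambda$ be a positive measure with $\lambda(I)\le|I|^\beta$ for all intervals $I$, where $\beta>1/2$. By \eqref{w}, $\int W_r\,d\lambda\le\const\sqrt{\ka\kb}\,r^{\beta-1/2}$, and so $\int W\,d\lambda<\infty$. By Frostman's lemma, the Borel set $\{W=\infty\}$ has dimension at most $1/2$.

Suppose that $W(c)<\infty$. Let $\delta$ be a small power of $2$ and put $f_{c,\delta}=\int f_{c+\delta u}\,\varrho(u)\,du$, where $\varrho$ is a smooth probability density supported in $[0,1]$. As $\delta\to0$, $f_{c,\delta}^{[1]}\to f_c^{[1]}$ pointwise and boundedly.

On $\{d\le\delta\}$ the function $f_{c,\delta}^{[2]}$ is bounded by $\const/\delta$ and vanishes for $|y-c|>2\delta$. By Lemma \ref{loc}, this part of $\Delta f_{c,\delta}$ has norm at most $\const W_\delta(c)$ in $L^1([0,T];L^1)$, which tends to zero. On $\{r/2<d\le r\}$, $r>\delta$, both $f_{c,\delta}^{[2]}$ and $f_c^{[2]}$ are bounded by $2/r$ and vanish for $|y-c|>2r$. The corresponding parts, and their truncations to $\{d>\e\}$, have norms at most $2W_r(c)$. This is a summable majorant, and we conclude as in the proof of Theorem \ref{L2}.
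\end{proof}

The next result shows that passing from $L^2$ to $L^1$, or even to traces, does not lower the exponent in Theorem \ref{L2}.

\begin{thm}\label{sharp}
There is a free It\^o process on $[0,1]$ with $\|U_t\|\le1$ and $\|v_t\|\le1$ that has the following property. For each $s\in(1,3/2)$ there is $f\in B^s_{\infty1}$ such that $t\mapsto\tau(f(X_t))$ has unbounded variation.
\end{thm}

\begin{proof}
Let $n\ge2$ be an integer, $r=n^{-2}$, $\kappa=2^{-9}$, and $e_n(x)=e^{2\pi ix/r}$. We construct a cycle of duration $4/n$ that starts and ends at $X=0$.

Its first part has duration $1/n$ and $v=0$. It is divided into steps of length $h$, where $2\sqrt h\le r/16$. We shall keep $\|U_t\|_2^2=\kappa/n$. Then $\|X_t\|_2^2\le\kappa/n^2$, and so $\nu_t([-1/n,1/n))\ge1/2$.

Divide $[-1/n,1/n)$ into $16n$ intervals $I$ of length $r/8$. They form eight classes modulo $r$, with $2n$ intervals in each. At the start $t$ of a step, choose a class whose union has $\nu_t$-measure at least $1/16$. For this class the projections $P_I=E_t(I)$ satisfy
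$$
\sum_I\tau(P_I)^2\ge\frac1{2n\cdot16^2}=\frac\kappa n.
$$
During the step put $U=\theta\sum_IP_I\otimes P_I$, with $\theta\in(0,1]$ chosen so that $\|U\|_2^2=\kappa/n$.

For $t\le u\le t+h$ we have $X_u=X_t+\theta\sum_IP_I(S_u-S_t)P_I$. This operator commutes with all $P_I$ and coincides with $X_t$ on $1-\sum P_I$. Its part in $P_I$ has spectrum in the closed interval $I'$ of length $r/4$ concentric with $I$. By induction, $\|X_u\|\le2/n$.

The measure $\mu_u$ has mass $\kappa/n$ and is carried by $\bigcup I'\times I'$. On $\bigcup I'$ the function $e_n''$ has modulus $4\pi^2n^4$, and its argument is within $\pi/4$ of a fixed value. By \eqref{tr},
$$
\big|\tau(e_n(X_{t+h}))-\tau(e_n(X_t))\big|\ge\kappa n^3h.
$$
So the variation of $\tau(e_n(X_t))$ over the first part is at least $\kappa n^2$. In the remaining time $3/n$ we return to $0$ by a constant drift.

For $k\ge1$ fill the interval $[1-2^{1-k},1-2^{-k}]$ with cycles for $n=n_k=2^{k^2+2}$. For the resulting process the variation of $\tau(e_{n_k}(X_t))$ is at least $\kappa2^{-k-2}n_k^3$. Take $\alpha\in(s-1,1/2)$. The norm of $e_n$ in the Banach space $C^{1,\alpha}[-1,1]$ is $O(n^{2+2\alpha})$. The variation of $\tau(f(X_t))$ is thus an unbounded supremum of continuous seminorms on this space. By the uniform boundedness principle it is infinite for some $f$. A compactly supported $C^{1,\alpha}$ extension of $f$ belongs to $B^s_{\infty1}$.
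\end{proof}

\section{\bf The case of matrices}

In this section $\M$ is the algebra of $N\times N$ matrices with normalized trace, and $S$ is the Hermitian Brownian motion with $\mathbb E\,\tau(S_t^2)=t$. Let $X$ be defined as in \S2 on $[0,1]$, with progressively measurable coefficients such that $\|U_t\|\le1$ and $\|v_t\|\le1$. Since again $dS\,c\,dS=\tau(c)\,dt$, the correction term in the classical It\^o formula for $f(X_t)$ is $\T_t(f^{[2]})$.

\begin{thm}
For $f\in C^2$,
$$
\mathbb E\int_0^1\|\T_t(f^{[2]})\|_2\,dt\le\const\Big(\|f\|_{B^{3/2}_{\infty1}}+\frac{\sup|f''|}N\Big)
$$
with an absolute constant.
\end{thm}

\begin{proof}
Only Lemma \ref{two} has to be modified. Write $\phi''(x)=\int e^{i\xi x}d\sigma(\xi)$, where $\sigma$ is a Gaussian measure of mass $1/(2r)$. Then
$$
F(t)=\int\big(1-|\tau(e^{i\xi X_t})|^2\big)\,\xi^{-2}\,d\sigma(\xi).
$$
It\^o's formula adds two terms to the right-hand side of \eqref{vir}. The first is a stochastic integral with a bounded integrand, which has mean zero. The second is $-\int\xi^{-2}B_\xi\,d\sigma(\xi)$, where $B_\xi$ is the covariation of $\tau(e^{i\xi X_t})$ with its conjugate on $[0,1]$. We have $\mathbb E|\tau(CS_t)|^2=tN^{-2}\|C\|_2^2$ for every matrix $C$, and $Z\mapsto U_t\sh Z$ is a contraction on $L^2$. Hence $B_\xi\le\xi^2N^{-2}$. Since $\mathbb E\kb\le3$, the proof of Lemma \ref{two} gives
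$$
\mathbb E\int_0^1q_t(r)\,dt\le36r+3N^{-2}.
$$
Thus for $r\ge N^{-2}$ the expectation of the left-hand side of \eqref{sc} is at most $\const\sqrt r\,\sup|\psi|$. We apply this to $f^{[2]}\chi_{\{d\le N^{-2}\}}$, which is bounded by $\frac12\sup|f''|$, and to the functions $\psi_r$ with $r=2^jN^{-2}$, $j\ge1$. Summation completes the proof.
\end{proof}

\section{\bf Open problems}

Theorem \ref{Lp} gives an exact description only for $2<p<\infty$. For $1\le p\le2$ we have found the critical exponent, but not the exact class.

\medskip
{\bf Problem 1.} Describe the functions that take all free It\^o processes to $L^2$-semimartingales. Locally, this class lies between $B^{3/2}_{\infty1}$ and $B^{3/2}_{\infty\infty}$.

\medskip
{\bf Problem 2.} Is $f(X)$ an $L^1$-semimartingale for every $f\in\Lambda_{3/2}$ and every free It\^o process $X$?

\medskip
{\bf Problem 3.} Can the exceptional set of levels in Theorem \ref{tan}(c) have dimension $1/2$?

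\end{document}
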